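\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\so}{\mathsf s}
\newcommand{\ta}{\mathsf t}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}

\title[Leafwise fixed points without regularity]{Leafwise Fixed Points of Non-Regular Coisotropic Submanifolds and the Mean Maslov Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

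\begin{document}

\begin{abstract}
Let $N$ be a closed coisotropic submanifold of a geometrically bounded symplectic manifold. Ziltener gave a lower bound on the number of leafwise fixed points of a Hamiltonian diffeomorphism when $N$ is regular and monotone. We prove a stronger bound under weaker hypotheses. The leaves need only be compact with finite holonomy, and monotonicity is replaced by a lower bound on the real valued Maslov index of disks of positive area below a given level. For stable $N$ the same condition yields a leafwise fixed point for a generic Hamiltonian diffeomorphism, and infinitely many if the non-compact leaves are dense. Applications include a presymplectic non-embedding result and a bound on the Maslov index of a displaceable coisotropic submanifold in terms of its cohomology ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and main results}\label{sec:main}

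Throughout, $(M,\om)$ is a connected, geometrically bounded symplectic manifold of dimension $2n>0$, and $N\subseteq M$ is a closed connected coisotropic submanifold of codimension $k$ and dimension $d=2n-k$. Let $\mathcal R\subseteq N\times N$ be the set of pairs of points on a common isotropic leaf. The set of \emph{leafwise fixed points} of a Hamiltonian diffeomorphism $\phi$ is
\[\Fix(\phi,N):=\{x\in N\mid (x,\phi(x))\in\mathcal R\}.\]
The pair $(N,\phi)$ is \emph{non-degenerate} if, for every such $x$ and every leafwise path from $x$ to $\phi(x)$ with linear holonomy $h$, no non-zero $\xi\in T_xN$ satisfies $d\phi\,\xi\in TN$ and $[d\phi\,\xi]=h[\xi]$ in $TN/TN^\om$.

Suppose that $N$ is regular (its leaves are the fibers of a submersion) and monotone, with minimal Maslov number $m(N)$. The main theorem of \cite{Zi2} says that then, for non-degenerate $(N,\phi)$,
\begin{equation}\label{eq:Zi}
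|\Fix(\phi,N)|\geq\sum_{i=d-m(N)+2}^{m(N)-2}b_i(N,\Z_2).
\end{equation}
The proof embeds $N$ as a Lagrangian submanifold of the product of $M$ with the leaf space, so it needs that space to be a manifold. The Maslov index of \cite{Zi2}, on the other hand, is defined for every $N$. This suggests the following problem, a version of which is raised in \cite{Zi4}.

\medskip
\noindent{\bf Problem:} Use the Maslov index to find leafwise fixed points when $N$ is neither regular nor monotone.
\medskip

Some assumption on the foliation is necessary. For instance, $\R^6$ contains a closed hypersurface without closed characteristics \cite{Gi1}. It satisfies every condition on Maslov indices vacuously, and it is displaceable.

\subsection{Definition of the invariants}
A \emph{leafwise disk} is a map $u:\D\to M$ that sends $\partial\D$ into one leaf. We write $\om(u)$ for its area and recall its Maslov index from \cite{Zi2} (see also \cite{Gi2}). In a symplectic trivialization of $u^*TM$, the tangent spaces of $N$ along the boundary form a loop $W(t)$ of coisotropic subspaces of $\R^{2n}$. Choose a path $\Psi$ in $\Sp(2n)$ such that $\Psi(0)=1$, $\Psi(t)W(0)=W(t)$, and $\Psi(t)$ induces the linear holonomy on the symplectic quotients. Then $m(u):=m(\Psi)\in\R$ is the mean index of $\Psi$ in the sense of \cite{SZ}, normalized by $m(t\mapsto e^{2\pi it})=2$. It is independent of the choices.

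For $E\in(0,\infty]$ we set
\[m(N,E):=\inf\big\{\lceil m(u)\rceil\ \big|\ u\text{ leafwise disk},\ 0<\om(u)<E\big\}\in\Z\cup\{\pm\infty\}.\]
If $N$ is regular and monotone then $m(N,\infty)=m(N)$. Consider the unital subalgebra of $H^*(N;\Z_2)$ generated by the classes of degree at most $m(N,E)-2$. We define
\[r(N,E):=\text{rank of the pairing }\langle a\cup b,[N]\rangle\text{ on this subalgebra.}\]
By Poincar\'e duality the pairing is non-degenerate on the sum of the groups $H^i$ with $d-m(N,E)+2\leq i\leq m(N,E)-2$. Hence
\begin{equation}\label{eq:r}
r(N,E)\geq\sum_{i=d-m(N,E)+2}^{m(N,E)-2}b_i(N,\Z_2).
\end{equation}
The right hand side vanishes unless $m(N,E)\geq d/2+2$. In contrast, $r(N,E)$ is the sum of \emph{all} Betti numbers as soon as the cohomology ring is generated in degrees at most $m(N,E)-2$.

Hamiltonians have compact support, and $\|\phi\|$ is the Hofer norm, the infimum of $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$ over all $H$ generating $\phi$. (For $E=\infty$ the support condition is harmless, since only the germ of $\phi$ along $N$ matters.) The words open, dense and residual refer to the $C^\infty$-topology on the Hamiltonians with $\|H\|<E$ that are supported in an arbitrary fixed compact neighborhood of $N$.

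\subsection{Leafwise fixed points, Maslov indices and non-embeddings}
\subsubsection*{Compact leaves}
We call $N$ \emph{quasi-regular} if all leaves are compact and the holonomy group $\Gamma_x$ is finite for every $x\in N$. For foliations with compact leaves, finiteness is equivalent to the leaf space being Hausdorff \cite{Ep}. An example is the zero level of a proper moment map of a compact group, if $0$ is a regular value. If $N$ is regular then all $\Gamma_x$ are trivial.

\begin{thm}\label{thm:qr}
Let $N$ be quasi-regular and $E\in(0,\infty]$. The following holds for Hamiltonian diffeomorphisms with $\|\phi\|<E$.
\begin{enumerate}[(i)]
\item If $(N,\phi)$ is non-degenerate then $\sum_{x\in\Fix(\phi,N)}|\Gamma_x|\geq r(N,E)$.
\item For an open and dense set of $\phi$ we have $|\Fix(\phi,N)|\geq r(N,E)$.
\item If $r(N,E)>0$ then $\Fix(\phi,N)\neq\emptyset$ for every $\phi$.
\end{enumerate}
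\end{thm}

By \eqref{eq:r}, part (i) with $E=\infty$ contains \eqref{eq:Zi}. If no leafwise disk has area in $(0,E)$, the bound is the sum of all Betti numbers. This extends the estimate of \cite{Zi1} for Hofer-small $\phi$ from regular to quasi-regular submanifolds.

\subsubsection*{Non-compact leaves}
Following Bolle \cite{Bo}, $N$ is \emph{stable} if it carries one-forms $\lambda_1,\dots,\lambda_k$ that restrict to a coframe on each leaf and satisfy $TN^\om\subseteq\ker d\lambda_i$. It has \emph{restricted contact type} if the $\lambda_i$ extend to primitives of $\om$ on $M$.

\begin{thm}\label{thm:st}
Let $N$ be stable, $k\geq1$, $E\in(0,\infty]$, and $r(N,E)>0$. The following holds for Hamiltonian diffeomorphisms with $\|\phi\|<E$.
\begin{enumerate}[(i)]
\item For every $\phi$, the graph of $\phi$ meets the closure of $\mathcal R$.
\item For an open and dense set of $\phi$ we have $\Fix(\phi,N)\neq\emptyset$. If the union of the non-compact leaves is dense in $N$, then $\Fix(\phi,N)$ is infinite for a residual set of $\phi$.
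\item If $N$ has restricted contact type then $\Fix(\phi,N)\neq\emptyset$ for every $\phi$.
\end{enumerate}
\end{thm}

No non-degeneracy of the foliation is assumed. We do not know whether the conclusion of (iii) holds for all stable $N$.

\subsubsection*{Examples}
(a) For $N=\C P^a\times\mathbb T^k\subseteq\C P^a\times\mathbb T^{2k}$ we have $m(N,\infty)=2a+2$. Theorem \ref{thm:qr} gives $(a+1)2^k$ leafwise fixed points, and small perfect Morse functions on the two factors realize this number. The bound \eqref{eq:Zi}, which is applied to this example in \cite{Zi2}, is zero for $k>2a$.

(b) Let $a\geq5$, let $l\geq4$ be even, and let $\Sigma$ be the link of $z_0^l+z_1^2+\dots+z_a^2$, with its periodic Reeb flow, inside the completed Milnor fiber $M_0$. It has the $\Z_2$-cohomology of $S^{a-1}\times S^a$. In the usual normalization the simple periods are $2$ and $l$, and an orbit of period $t$ has mean index $t(a-2+2/l)$; see \cite{KvK}. For $j\geq2$ the submanifold $N=\Sigma\times\R P^j\subseteq M_0\times T^*\R P^j$ is quasi-regular, but neither regular nor stable. Here $m(N,\infty)=2a-3\geq a+2$. Hence every $\phi$ has a leafwise fixed point, and a generic one has at least $4(j+1)$.

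(c) Let $N\to\mathbb T^k$ be the flat $\C P^a$-bundle defined by $k$ commuting unitary matrices, one of which acts with infinite order. It is a stable coisotropic submanifold of $M=N\times\mathbb T^k$, with the sum of the fiberwise Fubini--Study form and the standard form of $\mathbb T^{2k}$. We have $m(N,\infty)=2a+2$, and $H^*(N;\Z_2)$ is generated in degrees at most two. By Theorem \ref{thm:st}, a generic $\phi$ has infinitely many leafwise fixed points.

(d) The unit sphere $S^{2n-1}\subseteq\R^{2n}$ has $m(N,\infty)=2n$ and is displaceable. So the number $m(N,E)-2$ in the definition of $r(N,E)$ cannot be raised. Since $m(N,\pi)=\infty$ and the displacement energy is $\pi$, the threshold $E$ for $\|\phi\|$ cannot be raised either.

\subsubsection*{Idea of the proofs}
We do without the leaf space. The leaf relation is the image of a Lagrangian immersion of a groupoid $G$ into $M\times M$, and we count Floer strips between the diagonal and $G$. Bubbles may now have corners at self-intersections of $G$, and these can be very degenerate. We perturb the immersion, and show that the mean Maslov index still bounds from below the Fredholm index carried away by each bubble (Proposition \ref{prop:cap}).

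In the stable case $G$ is not compact, and after the perturbation the boundary of a strip might escape along a thin neck between two sheets. We prevent this by first moving certain shells of $G$ to nearby coisotropic level sets. Crossing these shells costs energy (Lemma \ref{le:confine}), and no corners form on them (Lemma \ref{le:period}).

\subsubsection*{Application: Maslov indices and non-embeddings}
Let $g(N)$ be the least integer $g$ such that the top class of $H^*(N;\Z_2)$ is a product of classes of degree at most $g$. We have $g(N)<d$ unless $N$ is a $\Z_2$-homology sphere.

\begin{cor}\label{cor}
Let $N$ be quasi-regular or stable, and displaceable with displacement energy $e(N)$. For every $E>e(N)$ there is a leafwise disk $u$ with
\[0<\om(u)<E,\qquad m(u)\leq g(N)+1.\]
In particular, if $\om$ vanishes on $\pi_2(M)$, then a closed presymplectic manifold whose leaves are all compact with finite fundamental group has no displaceable coisotropic embedding into $M$.
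\end{cor}

\subsection{Related work}
\subsubsection*{Leafwise fixed points}
The estimate \eqref{eq:Zi} rests on a theorem of Albers \cite{Al}. For $N$ that is both regular and monotone, the improvement to $r(N,\infty)$ can also be extracted from Ziltener's embedding and the multiplicativity of Oh's spectral sequence, due to Buhovsky \cite{Bu} and Biran--Cornea \cite{BC}. The idea of using generators of low degree comes from those papers.

For restricted contact type and $\|\phi\|$ below the least area of a leafwise disk, Theorem \ref{thm:st}(iii) is due to Albers--Frauenfelder \cite{AF1}, G\"urel \cite{Gu} and Kang \cite{Ka}, under somewhat stronger assumptions on $M$. The papers \cite{AF1,Ka} also give generic Betti number bounds in that range, and treat arbitrary $\phi$ when Rabinowitz Floer homology is defined and non-zero. Infinitely many leafwise fixed points were found for hypersurfaces in cotangent bundles in \cite{AF2}. For arbitrary $N$, leafwise fixed points exist for $C^0$-small flows \cite{Zi3}, but need not exist for Hofer-small ones \cite{GG}.

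\subsubsection*{Maslov class rigidity}
Stable coisotropic submanifolds have positive displacement energy in great generality \cite{Us}. For stable displaceable $N$ in an aspherical, closed or wide manifold, Ginzburg \cite{Gi2} found a leafwise disk with the area bound of Corollary \ref{cor} and $1\leq m(u)\leq d+1$. Bator\'eo \cite{Ba} treated certain rational manifolds. Corollary \ref{cor} improves the upper bound and needs no such condition on $M$, but it gives no lower bound on $m(u)$.

\subsubsection*{Methods}
Our cobordism is of the kind used by Chekanov \cite{Ch} and Albers \cite{Al}. For Floer theory of immersions see \cite{Ak,AJ,AB}; Alston and Bao \cite{AB} exclude bubbles by an index condition on double points. Lemma \ref{le:confine} is inspired by Bolle's estimate \cite{Bo} and by Duval's proof \cite{Du} of the reverse isoperimetric inequality of Groman and Solomon. The proof of Lemma \ref{le:period} borrows the ball growth construction of Jerrard and Sandier \cite{Sa}.

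\subsection{Organization of the article}
Section \ref{sec:cap} contains the index estimate. In Section \ref{sec:qr} we set up the moduli spaces for both theorems and prove Theorem \ref{thm:qr}. Theorem \ref{thm:st} and Corollary \ref{cor} are proved in Section \ref{sec:st}. The appendix contains the gradient estimates and two facts about stable foliations.

\section{The leaf groupoid and the index of a bubble}\label{sec:cap}
We set $X:=M\times M$ and $\Om:=(-\om)\oplus\om$, and denote the diagonal by $\Delta$.

\subsubsection*{The groupoid}
In the setting of Theorem \ref{thm:qr}, let $G$ be the holonomy groupoid of the isotropic foliation. By Reeb stability each leaf has a saturated neighborhood $(\widetilde F\times B)/\Gamma$, where $\Gamma$ is its holonomy group, $\widetilde F$ its holonomy cover, and $B$ a ball on which $\Gamma$ acts linearly and faithfully. The part of $G$ over it is $(\widetilde F\times\widetilde F\times B)/\Gamma$. Hence $G$ is a closed Hausdorff manifold.

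In the setting of Theorem \ref{thm:st}, the leafwise vector fields $Z_i$ dual to the $\lambda_i$ commute. They generate a locally free action $\psi$ of $\R^k$ that preserves $\om|_N$ and the $\lambda_i$, and whose orbits are the leaves. We let $G:=N\times\R^k$ be the action groupoid, in which $(x,\eta)$ is an arrow from $x$ to $\psi^\eta(x)$.

In both cases we denote source and target by $\so,\ta:G\to N$, the linear holonomy of an arrow $\gamma$ by $h_\gamma$, and we identify $N$ with the set of units. The map $\so$ is a fiber bundle with connected fibers. The map $\iota:=(\so,\ta):G\to X$ is an immersion with image $\mathcal R$ and tangent spaces
\begin{equation}\label{eq:TG}
T_\gamma G=\big\{(\xi,\xi')\in T_{\so(\gamma)}N\times T_{\ta(\gamma)}N\ \big|\ [\xi']=h_\gamma[\xi]\big\}.
\end{equation}
Thus $\iota$ is Lagrangian, and $(N,\phi)$ is non-degenerate if and only if $\iota$ is transverse to the graph of $\phi$. We fix a small compact tubular neighborhood $V\subseteq G$ of $N$, near which $\iota$ is injective and meets $\Delta$ only in $N$. By \eqref{eq:TG} this intersection is clean.

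Let $K$ be $G$ in the first setting, and a set $\{|\eta|\leq\text{const}\}$ containing $V$ in the second. A \emph{deformation} $\iota'$ is the end of a path of Lagrangian immersions $\iota_\sigma$ of a neighborhood of $K$, starting at $\iota$, such that
\[\Om(\partial_\sigma\iota_\sigma,d\iota_\sigma\,\cdot)=dg_\sigma,\qquad \iota_\sigma|_V=\iota|_V,\qquad g_\sigma|_V=0\]
for some functions $g_\sigma$. It is \emph{small} if $\partial_\sigma\iota_\sigma$ and $g_\sigma$ are $C^\infty$-small on $K$.

\subsubsection*{Polygons and caps}
A \emph{polygon} is a map $v:\D\to X$ whose boundary is divided by finitely many corners into arcs, each of which either lies in $\Delta$ or is equipped with a continuous lift to $K$ under $\iota'$. At a corner $z$ the tangent Lagrangian jumps from $L^-$ to $L^+$. Put $c_z:=\dim(L^-\cap L^+)$. In a suitable unitary frame $L^-=\R^{2n}$ and $L^+=\bigoplus_je^{i\theta_j}\R$ with $\theta_j\in[0,\pi)$.

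Let $\mu^+(v)\in\Z$ be the Maslov index of the loop of Lagrangians obtained by inserting the path $\bigoplus_je^{it\theta_j}\R$ at each corner, and put
\[\mu(v):=\mu^+(v)-\tfrac12\sum_z(2n-c_z).\]
Equivalently, $\mu(v)$ is the winding of $\det^2$ along the arcs plus the sum of $\theta_j/\pi-1/2$ over all non-zero angles. It changes sign with the orientation of $v$, is additive under gluing at a corner, and is invariant under homotopies of polygons along which the $c_z$ are constant. A small perturbation of the corners cannot decrease $\mu^+$, since the only discontinuity is that an angle $0$ may become an angle close to $\pi$.

A \emph{cap} $v$, with \emph{cost} $\kappa(v)\in\Z$, is one of the following.
\begin{enumerate}[(a)]
\item A sphere in $X$, or a disk with boundary in $\Delta$. Its cost is $2c_1(v)$, respectively its Maslov index.
\item A polygon with one arc, lifted to $K$, and one corner $z$. The two ends of the lift may coincide. Its cost is $\mu^+(v)=\mu(v)+n-c_z/2$.
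\item A polygon with one arc in $\Delta$ and one lifted to $K$, one of whose corners is a unit. If $z$ is the other corner, its cost is $\mu^+(v)-k=\mu(v)+(d-c_z)/2$.
\end{enumerate}
Caps are not required to be holomorphic.

\begin{prop}\label{prop:cap}
Let $I\subseteq(0,E)$ be a compact interval. For every sufficiently small deformation, every cap $v$ with $\Om(v)\in I$ satisfies $\kappa(v)\geq m(N,E)$.
\end{prop}

We first treat the undeformed immersion.

\begin{lemma}\label{le:cap}
For every cap $v$ for $\iota$ there is a leafwise disk $u$ with $\om(u)=\Om(v)$ and $m(u)\leq\kappa(v)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:cap}]
Write $v=(v_1,v_2)$, and let $\bar v_1$ be $v_1$ with the opposite orientation. In case (a), join $\bar v_1$ and $v_2$ to a sphere, by a connected sum or along their common boundary. After a homotopy it passes through $N$, and we view it as a leafwise disk $u$ with constant boundary. Then $\om(u)=\Om(v)$ and $m(u)=2c_1(u)=\kappa(v)$.

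Put $n_0:=c_z-2k$ in case (b) and $n_0:=c_z-k$ in case (c). In both cases $\kappa(v)=\mu(v)+n-k-n_0/2$. So it suffices to find $u$ with
\begin{equation}\label{eq:two}
\om(u)=\Om(v),\qquad|\mu(v)-m(u)|\leq n-k-n_0/2.
\end{equation}
In doing so we may use homotopies in all of $G$. Let $\gamma:[0,1]\to G$ be the lifted arc.

\emph{Step 1: normal form.} We may assume that $\gamma(0)$ is a unit, and in case (c) that $z$ is at $\gamma(1)$. In case (c) this is because \eqref{eq:two} is invariant under reversing orientations. In case (b), choose a path $\delta_\sigma$ from $\gamma(0)$ to a unit within a fiber of $\so$, and drag the corner through the pairs $(\delta_\sigma,\delta_\sigma\gamma(0)^{-1}\gamma(1))$. By \eqref{eq:TG} this preserves $c_z$, hence $\mu(v)$, and it preserves the area.

Now $\gamma(1)$ is an arrow from a point $x$ to itself. With $h:=h_{\gamma(1)}$, equation \eqref{eq:TG} gives $n_0=\dim\ker(h-1)$. Since $\so$ is a fibration and the units form a section, we may homotope $\gamma$, with fixed ends, to a path of units followed by a path $\ell$ in $\so^{-1}(x)$ from the unit to $\gamma(1)$.

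The boundary of $v$ now consists of a first part on which $v_1=v_2$, and a second part on which $v_1\equiv x$ and $v_2=\ta\circ\ell$. Gluing $\bar v_1$ to $v_2$ along the first part gives a leafwise disk $u$ with $\om(u)=\Om(v)$.

\emph{Step 2: reduction to linear algebra.} Choose a unitary trivialization of $u^*TM$ that is constant along the constant part of the boundary and identifies $T_xN$ there with $W:=\C^{n-k}\oplus\R^k$. It induces a trivialization of $v^*TX$ with fiber $\overline{\C^n}\oplus\C^n$, in which $T\Delta$ is the constant diagonal. Let $\Psi$ be a path as in the definition of $m(u)$. By \eqref{eq:TG},
\[L(t):=T_{\ell(t)}G=(1\oplus\Psi(t))L(0).\]
Along the units, $TG$ has the form $(U\oplus U)L(0)$ with $U$ unitary, and $U\oplus U$ has complex determinant one on $\overline{\C^n}\oplus\C^n$. At a unit, all non-zero angles between $TG$ and $T\Delta$ equal $\pi/2$. So the first part of the boundary does not contribute to $\mu(v)$. It follows that $\mu(v)$ is the Robbin--Salamon index \cite{RS} of the path $L$, relative to $L(0)$ in case (b) and to the diagonal in case (c).

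\emph{Step 3: the estimate.} The symplectic maps that preserve $W$ and induce the identity on $W/W^\om$ form an extension of $\mathrm{GL}(k,\R)$ by a connected unipotent group. Multiplying $\Psi$ on the right by a path in this group, we may assume that $\Psi(1)=h\oplus\diag(\pm1,1,\dots,1)$. Then $\Psi$ is homotopic with fixed ends to
\[\Phi(t)\oplus\diag(e^{\pi ijt},1,\dots,1),\]
where $j\in\Z$ and $\Phi$ is a path in $\Sp(2n-2k)$ from $1$ to $h$. (If $k=0$, take $j=0$.) Therefore
\[m(u)=m(\Phi)+j,\qquad\mu(v)=\mu_{RS}(\Phi)+j.\]
For small $\eps>0$ the paths $\Phi(t)e^{\pm i\eps t}$ are non-degenerate, with Conley--Zehnder indices $\mu_{RS}(\Phi)\pm n_0/2$. By \cite{SZ} these differ from the respective mean indices by at most $n-k$. Letting $\eps\to0$ we obtain \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Otherwise there are deformations $\iota_\nu\to\iota$ and caps $v_\nu$ of one type with $\Om(v_\nu)\in I$ and $\kappa(v_\nu)<m(N,E)$. Since $K$ is compact, we may assume that the ends of the lifted arcs converge. Attach to $v_\nu$ the collar swept out by its lifted arc under the deformation, and move the corners to their limits along short paths. This gives a cap $v_\nu'$ for $\iota$. (In case (a) put $v_\nu':=v_\nu$.)

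The area of the collar over an arc $\gamma$ is $\pm\int\big(g_\sigma(\gamma(1))-g_\sigma(\gamma(0))\big)d\sigma$, whatever the length of $\gamma$. Hence $\Om(v_\nu')-\Om(v_\nu)\to0$. The tangent Lagrangians along the arc undergo a homotopy whose ends move by $o(1)$. So $\kappa(v_\nu)\geq\kappa(v_\nu')$ for large $\nu$, by the semicontinuity of $\mu^+$.

For large $\nu$, Lemma \ref{le:cap} thus gives a leafwise disk $u$ with $0<\om(u)<E$ and $\lceil m(u)\rceil\leq\kappa(v_\nu)<m(N,E)$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:qr} (Compact leaves)}\label{sec:qr}
The constructions up to \eqref{eq:reg} apply in both settings, except that in the stable setting only the Hamiltonians $F^R$ below with bounded $R$ are used. We assume $r(N,E)>0$. Since $d>0$, this forces
\begin{equation}\label{eq:three}
m(N,E)\geq3.
\end{equation}

\subsubsection*{The equation}
Let $H$ generate $\phi$, with $\|H\|<E$ and support in $(\frac14,\frac34)\times M$. Put $F_t(x,y):=\chi(x)H_t(y)$, where $\chi:M\to[0,1]$ has compact support and equals $1$ near the supports of the $H_t$. If $M$ is closed we take $\chi\equiv1$. With the convention $\Om(X_F,\cdot)=dF$, the flow of $F$ takes $\Delta$ to the graph of $\phi$. Choose $\eps_0\in(0,1)$ so that the numbers
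\[e_-:=\eps_0-\int_0^1\min F_t\,dt,\qquad e_+:=\eps_0+\int_0^1\max F_t\,dt\]
satisfy $E':=e_-+e_+<E$.

Let $\beta$ be a smooth non-decreasing function with $\beta(s)=0$ for $s\leq0$ and $\beta(s)=1$ for $s\geq1$. We let $\mathbf F$ be one of $F$,
\[F^\mp:=\beta(\pm s)F+Y^\mp,\qquad F^R:=\beta(R+s)\beta(R-s)F+Y^R\quad(R\geq0).\]
The perturbations $Y$ are compactly supported functions on $\R\times(\frac14,\frac34)\times X$ with $C^2$-norm less than $\eps_0$. The functions $Y^-$, $Y^+$ and $Y^R$ are supported over $[-1,0]$, $[0,1]$ and $\{R\leq|s|\leq R+1\}$, respectively. We require that $Y^0=0$ and that the two parts of $Y^R$ approach the translates of $Y^\mp$ exponentially as $R\to\infty$.

Let $J_M$ be a geometrically bounded tame almost complex structure on $M$, compatible on a large compact set. Put $J:=(-J_M)\oplus J_M$, and let $J_t$ be a small compactly supported perturbation of $J$. Given a deformation $\iota'$, we consider maps $w:\R\times[0,1]\to X$ and $\gamma:\R\to K$ with
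\begin{equation}\label{eq:Floer}
\partial_sw+J_t(\partial_tw-X_{\mathbf F})=0,\qquad w(s,0)\in\Delta,\qquad w(s,1)=\iota'(\gamma(s)).
\end{equation}
A \emph{chord} is a point of $K$ that $\iota'$ maps to the graph of $\phi$, together with the corresponding trajectory of $X_F$. A \emph{solution} is a finite energy pair satisfying \eqref{eq:Floer} that converges to a unit at each end where $\mathbf F$ vanishes, and to a chord at each other end.

A \emph{punctured solution} may in addition have finitely many corners on the upper boundary, at transverse double points of $\iota'$. At an end where $\mathbf F$ vanishes it may also converge to a transverse intersection of $\iota'$ with $\Delta$.

The number
\[\A(w):=\int w^*\Om+\Big[\int_0^1\mathbf F_{s,t}(w(s,t))\,dt\Big]_{s=-\infty}^{s=+\infty}\]
is locally constant and additive under concatenation, and the energy is
\begin{equation}\label{eq:energy}
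\iint|\partial_sw|^2=\A(w)-\iint(\partial_s\mathbf F)(w).
\end{equation}
This is at most $\A(w)+e_\mp$ for $F^\mp$, and at most $\A(w)+E'$ for $F^R$.

All solutions of energy at most $E'$ lie in a compact subset of $X$ that is independent of $R$, $Y$, $K$ and the small deformation. This follows as usual from the monotonicity lemma \cite{Si}. One uses Schwarz reflection along $\Delta$, and over the two rectangles that carry $Y$ one applies the lemma to the graph of $w$.

Let $\hbar\in(0,E')$ be the constant of Lemma \ref{le:eps}, which is uniform for small deformations. From now on $\iota'$ is so small that Proposition \ref{prop:cap} applies to an interval $I$ whose interior contains $[\hbar,E']$.

\subsubsection*{Constraints and dimensions}
A \emph{monomial} is a finite, possibly empty, sequence $\mathbf a=(a_1,a_2,\dots)$ of homogeneous classes in $H^*(N;\Z_2)$ with $1\leq\deg a_i\leq m(N,E)-2$. We use the same symbol for the product of the classes. By \cite{Th}, each $a_i$ is Poincar\'e dual to a smooth map from a closed manifold to $N$. We choose these maps in general position, with separate copies for left and right constraints.

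To impose $\mathbf a$ on the left means to mark the upper boundary points $s_i=-R-i$ (or $s_i=-i$ for $F^-$) and to take the fiber product of the evaluations $\so(\gamma(s_i))$ with these maps. A monomial is imposed on the right in the same way, at the points $R+i$ (or $i$ for $F^+$). For punctured solutions we allow constraints to be omitted, and we always omit a constraint at a corner.

We use the standard analysis of strips with cleanly intersecting boundary conditions \cite{Po,Sc} and with corners at transverse double points \cite{AJ,AB}. Punctured solutions converge exponentially at their ends and corners. If limits in $N$ are allowed to vary, the linearized operator is Fredholm of index
\begin{equation}\label{eq:ind}
\ind(w)=2n+\mu(w)-\tfrac12\sum_z(2n-c_z).
\end{equation}
Here the ends count as corners, and a chord is turned into a corner by the flow of $F$. By \eqref{eq:ind} and the additivity of $\mu$, \emph{attaching a cap $v$ increases the index by $\kappa(v)$}. For fixed $\mathbf F$ the expected dimension of the constrained moduli space at $w$ is
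\[\vdim(w):=\ind(w)+\#\{\text{corners at unmarked points}\}-\sum_{\text{imposed}}\deg a_i.\]

\subsubsection*{Compactness}
Let $(w_\nu,\gamma_\nu)$ be constrained solutions with $\vdim(w_\nu)=0$ and energy at most $E'$. By Lemma \ref{le:eps}, a subsequence converges in $C^\infty_{\mathrm{loc}}$ away from finitely many bubbling points. For $F^\mp$, and for $F^{R_\nu}$ with $R_\nu\to\infty$, we assume that the chords are transverse. The limit is then, as usual, a finite chain of maps $w^1,\dots,w^j$ joined at chords. It includes stationary maps on which bubbling occurs.

A \emph{loss} is a bubbling point, or an end with $\mathbf F=0$ through which positive energy escapes. By Lemma \ref{le:eps}, each loss absorbs an amount of energy in $[\hbar,E']$. We need the following condition on each limit $(w,\gamma)$.
\begin{itemize}
\item[$(*)$] At each bubbling point $(s_0,1)$, every accumulation point of $(\gamma(s_0-\rho),\gamma(s_0+\rho))$ as $\rho\to0$ is diagonal or a transverse double point. At each end with $\mathbf F=0$, every accumulation point of $\gamma$ is a unit or a transverse intersection with $\Delta$.
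\end{itemize}

\begin{lemma}\label{le:cpt}
If $(*)$ holds, then the $w^i$ are punctured solutions, satisfying all constraints except possibly those at bubbling points, and
\[\sum_i\vdim(w^i)\leq-2\cdot\#\{\text{losses}\}.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:cpt}]
By the gradient estimate \eqref{eq:grad}, the images of small semicircles around a boundary bubbling point have length tending to zero. The same holds for the segments $\{s\}\times[0,1]$ near an end with $\mathbf F=0$. The accumulation sets in $(*)$ are connected, and transverse intersections are isolated. So each set is a single transverse intersection, or lies in the diagonal of $K\times K$, or lies in $N$.

In the diagonal case the ends of small semicircles lie on the same local sheet, and the singularity is removable. In the other cases the intersection is clean, and the map converges exponentially. Singularities in the interior and on the lower boundary are removable. Hence the $w^i$ are punctured solutions.

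For each loss, restrict $w_\nu$ to a small neighborhood of it, and close this up with the corresponding piece of the limit, with reversed orientation. The result is a cap $v_\nu$. For large $\nu$, the map $w_\nu$ is homotopic to the concatenation of the $w^i$ with all these caps attached. Hence
\[\ind(w_\nu)=\sum_i\ind(w^i)+\sum_{\text{losses}}\kappa(v_\nu).\]
The area of $v_\nu$ tends to the absorbed energy, so $\kappa(v_\nu)\geq m(N,E)$ by Proposition \ref{prop:cap}.

A loss at an unmarked point adds at most one corner. It therefore lowers $\vdim$ by at least $m(N,E)-1$, which is at least $2$ by \eqref{eq:three}. A loss at a marked point removes one constraint, and lowers $\vdim$ by at least $m(N,E)-\deg a_i\geq2$. A loss at an end lowers it by at least $m(N,E)$.
\end{proof}

\subsubsection*{Transversality}
There are countably many types of constrained punctured solutions. For $\mathbf F=F$ we make the non-stationary ones regular by a generic choice of $J_t$. The argument of \cite{FHS} uses only interior points and the limits at the two ends, so corners do not affect it. This step is needed only for Theorem \ref{thm:qr}.

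The vector field $X_Y$ can be varied arbitrarily over an open subset of the domain. By unique continuation and the Sard--Smale theorem, generic $Y^\mp$ therefore make all the moduli spaces for $F^\mp$ regular. Likewise a generic family $Y^R$ makes the spaces parametrized by $R>0$ regular. Thus every constrained punctured solution of energy at most $E'$ satisfies
\begin{equation}\label{eq:reg}
\vdim(w)\geq\begin{cases}-1&\text{for }F^R,\ R>0,\\ 0&\text{for }F^\mp,\\ 1&\text{for }F,\text{ if }w\text{ is not stationary.}\end{cases}
\end{equation}

Let $\M(\mathbf a,\mathbf b)$ be the space of triples $(R,w,\gamma)$, where $(w,\gamma)$ is a solution for $F^R$ with $\mathbf a$ imposed on the left, $\mathbf b$ imposed on the right, $\vdim(w)=0$ and $\A(w)\leq0$. Its elements have energy at most $E'$, and the energy tends to zero as $R\to0$. So there are no losses as $R\to0$, and for $R=0$ only constant solutions occur. These are regular, of index $d$, and parametrized by $N$. Hence
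\begin{equation}\label{eq:zero}
\#\big(\M(\mathbf a,\mathbf b)\cap\{R=0\}\big)\equiv\langle\mathbf a\cup\mathbf b,[N]\rangle\pmod2,
\end{equation}
and all these points have $\A=0$.

\begin{proof}[Proof of Theorem \ref{thm:qr}]
We prove {\bf (i)}. The immersion $\iota$ is transverse to the graph of $\phi$, and it has exactly $\sum_{x\in\Fix(\phi,N)}|\Gamma_x|$ chords. Since $G$ is compact, small deformations have the same number of chords, all transverse.

Let $\iota'$ be the graph of $dg$ in an immersed Weinstein neighborhood, for a generic small function $g$ vanishing on $V$. By the choice of $V$ and multijet transversality, the self-intersections of $\iota'$ are transverse double points that are not on the graph of $\phi$, and $\iota'$ is transverse to $\Delta$ outside $N$. So $(*)$ always holds. Moreover, stationary punctured solutions for $F$ have no corners and have $\vdim=0$.

For a chord $z$, consider the solutions for $F^-$ that end at $z$, with $\mathbf a$ imposed, $\vdim=0$ and $\A\leq e_+$. Their energy is at most $E'$. By Lemma \ref{le:cpt} and \eqref{eq:reg}, a sequence of them has no losses and does not break. So there are finitely many, and we define
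\[U^-_{\mathbf a,z}:=\sum_w\mathsf T^{\A(w)}\]
in the group ring $\Z_2[\R]$. In the same way we define $U^+_{z,\mathbf b}$, using the solutions for $F^+$ that start at $z$, with $\mathbf b$ imposed, $\vdim=0$ and $\A\leq e_-$.

By Lemma \ref{le:cpt} and \eqref{eq:reg}, $\M(\mathbf a,\mathbf b)$ is a one-manifold on which $R$ is proper. For the same reason, a sequence in it with $R\to\infty$ subconverges, without losses, to a pair $(w^-,w^+)$ of solutions for $F^\mp$ that meet at a chord and satisfy $\vdim(w^\mp)=0$ and $\A(w^-)+\A(w^+)\leq0$. By Floer's gluing theorem at a transverse chord, each such pair corresponds to exactly one end.

Equation \eqref{eq:energy} gives $\A(w^\mp)\geq-e_\mp$. So any such pair satisfies $\A(w^-)\leq e_+$ and $\A(w^+)\leq e_-$, and is counted by the product of $U^-$ and $U^+$. Counting the boundary points and ends of $\M(\mathbf a,\mathbf b)$ separately for each value of $\A$, and using \eqref{eq:zero}, we obtain
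\begin{equation}\label{eq:factor}
\sum_zU^-_{\mathbf a,z}U^+_{z,\mathbf b}=\langle\mathbf a\cup\mathbf b,[N]\rangle+\text{terms with positive exponent.}
\end{equation}
Let $\mathbf a$ and $\mathbf b$ run through $r(N,E)$ monomials on whose span the pairing is non-degenerate. The determinant of the matrix \eqref{eq:factor} is $1$ plus terms with positive exponent, so it is non-zero. Since $\Z_2[\R]$ is an integral domain, there are at least $r(N,E)$ chords. This proves (i).

We prove {\bf (ii)}. By the local model of $G$, the arrows whose source has non-trivial holonomy form a compact set, covered by finitely many submanifolds of positive codimension. Hamiltonian perturbations move $\phi(x)$ in every direction. Hence for an open and dense set of $\phi$, the immersion $\iota$ is transverse to the graph and no chord lies in that set. Now (ii) follows from (i).

Statement {\bf (iii)} follows from (ii) by approximation, since $\mathcal R=\iota(G)$ is compact.
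\end{proof}

\section{Proofs of Theorem \ref{thm:st} (Non-compact leaves) and Corollary \ref{cor}}\label{sec:st}
By \cite{Bo}, a neighborhood of $N$ has the form $N\times B$, where $B\subseteq\R^k$ is a ball with coordinate $p$, and $\om=\om|_N+d\langle p,\lambda\rangle$. We choose $J_M$ so that near $N$ it preserves $TN\cap\ker\lambda$ and sends $\partial_{p_i}$ to $Z_i$. There $dp\circ J_M=-\lambda$. We take $J_t=J$.

After shrinking $B$, extend $p$ to a compactly supported map $M\to\R^k$, and define
\[P(x,y):=p(x)+p(y),\qquad\Lambda:=-dP\circ J.\]
The $\R^k$-valued one-form $\Lambda$ vanishes on $\Delta$ and equals $(-\lambda)\oplus\lambda$ near $N\times N$. In particular $\iota^*\Lambda=d\eta$.

Fix $R_0\geq2$. In this section a solution means a solution for $F^R$ with $R\leq R_0$ and energy at most $E'$. Put $f:=P\circ w$. By \eqref{eq:Floer}, the Laplacian $\nabla^2f$ is $O(|dw|^2)$, up to a bounded term supported in $|s|\leq R_0+1$. Hence
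\begin{equation}\label{eq:C0}
\iint\big(|dw|^2+|w^*d\Lambda|+|\nabla^2f|\big)\leq C_0,
\end{equation}
where $C_0$ depends on $R_0$, but not on $K$, $\iota'$ or $Y$. Near both boundary lines we have
\begin{equation}\label{eq:CR}
\partial_tf=-\Lambda(\partial_sw).
\end{equation}

\subsubsection*{Choice of the deformation}
Choose $\tau>0$ such that $\psi^\eta$ has no fixed point for $0<|\eta|\leq3\tau$. We may take $V=\{|\eta|\leq\tau\}$. Choose an integer $j_0>C_0/\tau$, and set
\[C_1:=k(C_0+1),\qquad D:=C_1+3\tau,\qquad K:=\{|\eta|\leq(j_0+1)D\}.\]
Let $a:\R\to[0,1]$ be a smooth function, supported in the intervals $[jD-\tau,jD+\tau]$ with $1\leq j\leq j_0$, and equal to $1$ on
\[A:=\bigcup_{j=1}^{j_0}[jD-\tau/2,\,jD+\tau/2].\]
For small $\delta>0$ define
\[\iota_\delta(x,\eta):=\big((x,p_\eta),(\psi^\eta(x),p_\eta)\big),\qquad p_\eta:=\delta\,a(|\eta|)\,\eta/|\eta|.\]
If $\delta$ is regarded as a variable, the pullback of $\Om$ is $d\langle p_\eta,d\eta\rangle=d\delta\wedge a(|\eta|)\,d|\eta|$. So $\iota_\delta$ is a small deformation. It still satisfies $\iota_\delta^*\Lambda=d\eta$.

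Suppose that $\iota_\delta(x,\eta)=\iota_\delta(x,\eta')$ and $0<|\eta-\eta'|\leq C_1$. Then $p_\eta=p_{\eta'}=0$. Indeed, otherwise $\eta$ and $\eta'$ lie on the same ray. By the choice of $D$ their norms lie in the same interval of the support of $a$, so $|\eta-\eta'|\leq2\tau$. This contradicts $\psi^{\eta-\eta'}(x)=x$. Note also that $p_\eta=0$ for $|\eta|\leq C_1$.

Therefore a further generic and much smaller deformation, supported in $\{a(|\eta|)<1/2\}$, yields $\iota'$ with the following properties.
\begin{enumerate}[(D1)]
\item $\iota'=\iota_\delta$ near $\{|\eta|\in A\}$, and $|P\circ\iota'|\leq2\delta$ on $K$.
\item All self-intersections in $K$ with $|\eta-\eta'|\leq C_1$ are transverse, and so are all intersections with $\Delta$ with $0<|\eta|\leq C_1$.
\end{enumerate}
The total deformation can be taken as small as we wish. For a solution we write $\eta(s):=\eta(\gamma(s))$.

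\begin{lemma}\label{le:confine}
Every solution satisfies $|\eta(s)|<j_0D+\tau$ for all $s$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:confine}]
The function $h:=\max(|f|-2\delta,0)$ has compact support, since $f\to0$ at both ends. It is a convex $1$-Lipschitz function of $f$, so $\nabla^2h\geq-|\nabla^2f|$ as distributions. Hence $Q(t):=\int_\R h(s,t)\,ds$ satisfies $Q''\geq-\int_\R|\nabla^2f|\,ds$. By \eqref{eq:C0}, its one-sided derivatives obey $Q'(1)-Q'(0)\geq-C_0$. By \eqref{eq:CR} we have $\partial_tf=0$ on the lower boundary, so $Q'(0)=0$.

By (D1), $h$ vanishes on the upper boundary. At the points of that boundary where $|\eta(s)|\in A$, we have $f=2\delta\eta/|\eta|$ and $\partial_tf=-\dot\eta$. There $-\partial_t|f|=\frac d{ds}|\eta|$. Fatou's lemma gives
\[\int_{\{|\eta(s)|\in A\}}\max\Big(\frac d{ds}|\eta|,0\Big)ds\leq\lim_{t\to1}\frac{Q(t)}{1-t}=-Q'(1)\leq C_0.\]
Now $\eta(-\infty)=0$. If $|\eta|$ reached $j_0D+\tau$, the left hand side would be at least the measure of $A$, which is $j_0\tau>C_0$.
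\end{proof}

\begin{lemma}\label{le:period}
If the deformation is small enough, every limit of solutions satisfies $(*)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:period}]
Let $q:=\lceil E'/\hbar\rceil$, and let $(w,\gamma)$ be a solution. Lemma \ref{le:eps} provides a set $S\subseteq\R$ with at most $q$ elements such that
\begin{equation}\label{eq:speed}
|\dot\gamma(s)|\leq c_0/\min\big(1,\dist(s,S)\big).
\end{equation}
Neither $q$ nor $c_0$ depends on the small deformation.

A \emph{crosscut} is a segment $\{s\}\times[0,1]$, or a semicircle in the strip centered on the upper boundary. Fix $i\in\{1,\dots,k\}$. For an oriented crosscut $c$ we define
\[T(c):=\eta_i(\text{end of }c)-\eta_i(\text{start of }c)-\int_cw^*\Lambda_i,\]
where $\eta:=0$ on the lower boundary.

\emph{Step 1: families of crosscuts.} Let $c_\sigma$ be a family of segments, parametrized by $s$, or of concentric semicircles, parametrized by the logarithm of the radius. Let $U$ be the region that it sweeps out. Assume that the lifts to $K$ of the end points move with speed at most $4qc_0$. We claim that, for small deformations, any two values of $T(c_\sigma)$ differ by at most
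\begin{equation}\label{eq:neck}
\int_U|w^*d\Lambda|+2\theta,\qquad\theta:=\frac1{2(3q+1)}.
\end{equation}
By Lemma \ref{le:Sard} there is an open set $O\subseteq\R$ of measure less than $\theta$ that contains $\eta_i$ whenever $\psi^\eta$ has a fixed point. By compactness of $K$ there is $\eps>0$ such that, for all small deformations, $T(c)\in O$ whenever $w\circ c$ has length less than $\eps$. By Cauchy--Schwarz, conformal invariance and \eqref{eq:C0}, the set of $\sigma$ with $T(c_\sigma)\notin O$ therefore has measure at most $\pi C_0/\eps^2$.

Put $\alpha:={\iota'}^*\Lambda-d\eta$. By Stokes' theorem, $|\frac d{d\sigma}T(c_\sigma)|$ is at most the integral of $|w^*d\Lambda|$ along $c_\sigma$, in the conformal coordinates of the family, plus $8qc_0\|\alpha\|_{C^0}$. The values in $O$ account for a change of $T$ by at most $\theta$. So the total change is at most
\[\theta+\int_{\{T(c_\sigma)\notin O\}}\Big|\frac d{d\sigma}T(c_\sigma)\Big|\,d\sigma\leq\theta+\int_U|w^*d\Lambda|+8qc_0\|\alpha\|_{C^0}\frac{\pi C_0}{\eps^2}.\]
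Since $\alpha\to0$ as $\iota'\to\iota$, the claim follows.

\emph{Step 2: growing intervals.} For $0<\rho\leq\rho_0:=1/(4q)$, let $S_\rho$ be the closed $\rho$-neighborhood of $S$. Its components have half-length at most $q\rho$. We claim that
\begin{equation}\label{eq:T}
|T(c)|\leq C_0+1
\end{equation}
if $c$ is the semicircle over a component of some $S_\rho$, or the segment over a point outside $S_{\rho_0}$.

As $\rho$ increases, each component grows concentrically until it merges with others. The semicircles thus sweep out at most $2q$ half-annuli, and Step 1 applies to each of them by \eqref{eq:speed}. At a merger, $T$ of the new semicircle differs from the sum of $T$ over the old ones by the integral of $\pm w^*d\Lambda_i$ over the region between them.

Step 1 also applies to the segments over each of the at most $q+1$ components of $\R\setminus S_{\rho_0}$. Across a component of $S_{\rho_0}$, the value of $T$ on segments changes by $T$ of the semicircle, up to the integral of $\pm w^*d\Lambda_i$ over the rectangle minus the half-disk. Here we use that $\Lambda$ vanishes on $\Delta$.

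All these regions have disjoint interiors. Moreover, $T$ tends to zero on shrinking semicircles, and on segments as $s\to-\infty$. Adding up and using \eqref{eq:C0} and \eqref{eq:neck}, we obtain \eqref{eq:T}.

\emph{Step 3: passage to the limit.} Let $(w,\gamma)$ now be a limit of solutions $(w_\nu,\gamma_\nu)$, with sets $S^\nu$. We may assume that the elements of $S^\nu$ converge in $[-\infty,\infty]$. If $s_0$ is not one of their limits, then $\gamma$ extends continuously over $s_0$ by \eqref{eq:speed}. Otherwise, for small $\rho$, a component of $S^\nu_\rho$ converges to $[s_0-\rho,s_0+\rho]$.

Hence \eqref{eq:T} holds for $w$ on all small semicircles around such an $s_0$, and likewise on all segments with $|s|$ large. The images of these crosscuts have length tending to zero. So the accumulation points in $(*)$ are pairs with the same image and $|\eta-\eta'|\leq C_1$, respectively points over $\Delta$ with $|\eta|\leq C_1$. Now (D2) implies $(*)$.
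\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:st}]
We prove {\bf (i)}. Choose monomials with $\langle\mathbf a\cup\mathbf b,[N]\rangle=1$. By Lemma \ref{le:confine}, the lifts of solutions stay in a compact subset of the interior of $K$. By Lemmas \ref{le:period} and \ref{le:cpt} and by \eqref{eq:reg}, the space $\M(\mathbf a,\mathbf b)\cap\{R\leq R_0\}$ is compact. If it had no point with $R=R_0$, then by \eqref{eq:zero} it would be a compact one-manifold with an odd number of boundary points. So there is a solution with $R=R_0$.

We apply this with $R_0=\nu\to\infty$, choosing for each $\nu$ a deformation $\iota_\nu$ of size at most $1/\nu$ on the corresponding set $K$. The resulting solutions $(w_\nu,\gamma_\nu)$ lie in a fixed compact subset of $X$. There are $s_\nu\in[1-\nu,\nu-1]$ with
\[\int_0^1|\partial_tw_\nu-X_F|^2(s_\nu,t)\,dt\leq\frac{E'}{2\nu-2}.\]
A subsequence of the paths $w_\nu(s_\nu,\cdot)$ converges uniformly to a trajectory of $X_F$ starting at some $(x,x)\in\Delta$. Thus
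\begin{equation}\label{eq:lim}
(x,\phi(x))=\lim_{\nu\to\infty}\iota(\gamma_\nu(s_\nu))\in\overline{\mathcal R}.
\end{equation}

We prove {\bf (iii)}. Extend $\lambda_i$ to a primitive of $\om$, and put $\Theta_i:=(-\lambda_i)\oplus\lambda_i$. This is a primitive of $\Om$ that vanishes on $\Delta$. The form $\iota_\nu^*\Theta_i$ is the differential of $\eta_i+\int\big(g_\sigma+\Theta_i(\partial_\sigma\iota_\sigma)\big)d\sigma$, which is $\eta_i+o(1)$. By Stokes' theorem,
\[\eta_i(\gamma_\nu(s_\nu))=\int_0^1\Theta_i\big(\partial_tw_\nu(s_\nu,t)\big)\,dt-\int_{\{s\leq s_\nu\}}w_\nu^*\Om+o(1).\]
The first term is bounded by the choice of $s_\nu$. The second is bounded by the identity \eqref{eq:energy} on $\{s\leq s_\nu\}$. Hence $\gamma_\nu(s_\nu)$ subconverges in $G$, and the point \eqref{eq:lim} lies in $\mathcal R$.

We prove {\bf (ii)}. Let $\mathcal U_j$ be the set of $\phi$ for which $\iota$ has $j$ transverse chords with distinct sources. This set is open. If $\gamma\in G$ and $\ta(\gamma)$ is close to $\phi(\so(\gamma))$, then a $C^\infty$-small Hamiltonian perturbation of $\phi$ turns $\gamma$ into a chord. A further arbitrarily small change of the derivative at $\so(\gamma)$ makes this chord transverse. By (i), $\mathcal U_1$ is therefore dense.

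Assume now that the non-compact leaves are dense. It remains to show that $\mathcal U_{j+1}$ is dense in $\mathcal U_j$ for $j\geq1$. Let $\phi\in\mathcal U_j$, with chords $(x^i,\eta^i)$, and let $l>2\max_i|\eta^i|+1$. By Lemma \ref{le:rec} there are points $x',x''$, arbitrarily close to $x^1$ and on a common leaf, such that $x''\neq\psi^\zeta(x')$ for $|\zeta|\leq l$.

The point $y':=\psi^{\eta^1}(x'')$ is close to $\phi(x')$. So a small perturbation of $\phi$ has a transverse chord from $x'$ to $y'$. The old chords persist. If one of them became $(x',\eta')$, then $x''=\psi^{\eta'-\eta^1}(x')$ with $|\eta'-\eta^1|\leq l$, which is excluded. Hence the perturbed map lies in $\mathcal U_{j+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If there were no such disk, then $m(N,E)\geq g(N)+2$, and hence $r(N,E)>0$. By Theorem \ref{thm:qr}(iii) or Theorem \ref{thm:st}(i), no $\phi$ with $\|\phi\|<E$ would displace $N$. This contradicts $E>e(N)$.

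A manifold as in the second statement is quasi-regular. Some multiple of the boundary of any leafwise disk contracts in its leaf. Since $\om$ vanishes on the leaves and on $\pi_2(M)$, all leafwise disks have area zero. By the first statement, the image is not displaceable.
\end{proof}

\appendix
\section{Auxiliary results}
The first lemma is used in Sections \ref{sec:qr} and \ref{sec:st}. It needs no assumption on the self-intersections of $\iota'$.

\begin{lemma}\label{le:eps}
Fix $K$. There are $\hbar,c_0>0$ such that the following holds for all sufficiently small deformations, all $J_t$ close to $J$, and all solutions of energy at most $E'$.
\begin{enumerate}[(i)]
\item Each bubbling point of a sequence of solutions absorbs energy at least $\hbar$.
\item If less than $\hbar$ escapes through an end with $\mathbf F=0$, then the limit converges to a unit there, and neither energy nor index is lost at this end.
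\item For each solution there is a set $S\subseteq\R$ with $|S|\leq E'/\hbar$ satisfying \eqref{eq:speed}.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:eps}]
Let $B_\rho(z)$ be the intersection of the strip with the disk of radius $\rho\leq1/4$ around $z$. For every $\eps>0$ there is $\hbar>0$ such that, if $w$ satisfies \eqref{eq:Floer} with $\mathbf F=0$ on $B_\rho(z)$ and has energy at most $\hbar$ there, then
\begin{equation}\label{eq:grad}
\rho\,|dw(z)|\leq\eps.
\end{equation}
Otherwise Hofer's lemma and rescaling give maps with bounded gradient, with gradient bounded below at the origin, and with energy tending to zero. The maps $\iota'$ are uniformly immersive on $K$, so the boundary lifts are uniformly Lipschitz. Near the origin they therefore lie in one embedded sheet. The elliptic estimates of \cite[Appendix B]{MS} give a $C^1$-limit that is non-constant and has zero energy, which is absurd. The same argument proves (i), since rescaling removes the Hamiltonian term.

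For (ii), take $\eps$ so small that $4\eps<\dist(\iota(\partial V),\Delta)$. Far out on the end, uniformly in large $\nu$, the paths $w_\nu(s,\cdot)$ have length at most $4\eps$. Since $\gamma_\nu$ converges to a unit, it stays in $V$ there. So the limit also converges to a unit. For $V$ and $\eps$ small, the cap at this end can be contracted to a family of constant paths in $N$. Its area and its cost are therefore zero.

For (iii), let $\rho(s)$ be the largest $\rho\leq1/4$ for which $B_\rho(s,1)$ carries energy at most $\hbar$. Among the half-disks $B_{\rho(s)}(s,1)$ with $\rho(s)<1/4$, choose successively one that is disjoint from those already chosen and whose radius is at most twice the infimum of the available radii. Each carries energy $\hbar$, so the process stops after at most $E'/\hbar$ steps. Let $S$ be the set of their centers.

If $\rho(s)<1/4$, then $B_{\rho(s)}(s,1)$ meets a chosen half-disk of radius at most $2\rho(s)$. So $\dist(s,S)\leq3\rho(s)$. In all cases $\rho(s)\geq\frac14\min(1,\dist(s,S))$, and \eqref{eq:speed} follows from \eqref{eq:grad}.
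\end{proof}

In the remaining two lemmas $N$ is stable.

\begin{lemma}\label{le:Sard}
For each $i$, the set $\{\eta_i\mid\eta\in\R^k,\ \psi^\eta\text{ has a fixed point}\}$ has measure zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:Sard}]
If $\psi^\eta(x)$ is close to $x$, close up the path $t\mapsto\psi^{t\eta}(x)$ by the short geodesic, and integrate $\lambda_i$ over the resulting loop $c$. This defines a smooth function on an open subset of $G$. Its derivative along a variation $\xi$ is $\int d\lambda_i(\xi,\dot c)$. If $\psi^\eta(x)=x$ then $c$ is leafwise, so the derivative vanishes and the value is $\eta_i$. Sard's theorem now applies.
\end{proof}

\begin{lemma}\label{le:rec}
Assume that the union of the non-compact leaves is dense. Let $U\subseteq N$ be open and non-empty, and let $l>0$. Then there are $x',x''\in U$ on a common leaf such that $x''\neq\psi^\zeta(x')$ for all $|\zeta|\leq l$.
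\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:rec}]
The action $\psi$ preserves the volume form $\lambda_1\wedge\dots\wedge\lambda_k\wedge\om^{n-k}$. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. Poincar\'e recurrence gives non-empty open sets $U\supseteq U_1\supseteq\dots\supseteq U_k$ and times $t_i>kl$ with $\psi^{t_ie_i}(U_i)\subseteq U$.

If the statement failed, the stabilizer of each point of $U_k$ would contain vectors $t_ie_i-\zeta_i$, $i=1,\dots,k$, with $|\zeta_i|\leq l$. These are linearly independent by diagonal dominance. So every leaf through $U_k$ would be compact, contrary to the assumption.
\end{proof}

\end{document}
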